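\documentclass[a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\capa}{\operatorname{cap}_p}
\newcommand{\diver}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}

\title{A pathwise existence proof for a nonlinear stochastic diffusion-convection equation with reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

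\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the existence theorem of Sapountzoglou, Tahraoui, Vallet and Zimmermann for a pseudomonotone diffusion-convection equation with additive noise and reflection at zero. By Doob's inequality, the maximum in time of the modulus of the noise is a Sobolev function of the space variable. With this function as a barrier, all estimates hold path by path. One energy inequality then identifies the nonlinear term and gives the time regularity, and the minimality of the reflection measure follows from the lower semicontinuity of measures on open sets. The proof yields slightly more than the original statement: the paths are continuous in $L^2$, not only right-continuous, and the monotonicity of the flux need not be strict.
\end{abstract}

\section{Introduction}
\subsection{Motivation and earlier work}
This note concerns the reflected equation
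\[
\begin{cases}
du-\diver a(\cdot,u,\nabla u)\,dt+f(u)\,dt=\Phi\,dW+d\eta,\\
u(0)=u_0\ge0,\\
u\ge0,\quad \eta\ge0,\quad \int_{Q_T}u\,d\eta=0
\end{cases}\tag{P}
\]
in a cylinder $Q_T=(0,T)\times D$, with zero Dirichlet data. The unknowns are the function $u$ and the measure $\eta$, which keeps $u$ non-negative and may act only where $u$ vanishes. Two features make the problem delicate. The measure $\eta$ is only known to be locally finite, and $u$ is not known to be continuous in $(t,x)$. Thus $u$ is not an admissible test function, and the last condition in (P) refers to a representative of $u$ that is defined more finely than almost everywhere.

For the heat equation on an interval, problems of this kind were solved in \cite{HP,NP,DMP}. Quasilinear equations in any dimension were treated by parabolic potential theory in \cite{DMZ}, and porous media equations in \cite{RWZ}. For Leray--Lions operators, \cite{STVZ23} requires a compatibility between obstacle and noise which excludes (P). Existence for (P) was proved by Sapountzoglou, Tahraoui, Vallet and Zimmermann \cite[Theorem 2.6]{STVZ}, and we know of no other proof. Uniqueness under additional regularity is studied in \cite{S}.

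As in \cite{STVZ}, we obtain $u$ as the increasing limit of penalized solutions. The passage to the limit is shortened in three places.
\begin{itemize}
\item \emph{Estimates.} In \cite{STVZ} they are derived in expectation from It\^o's formula and then transferred to the paths along subsequences. We observe that $\rho=\max_t|\int_0^t\Phi\,dW|$ belongs to $W^{1,p}_0(D)$. One deterministic test function built from $\rho$ then gives the estimates.
\item \emph{Nonlinear term and time regularity.} In \cite{STVZ} these need two separate arguments: convergence in measure of the gradients, by weighted $L^1$-bounds and truncations, and a study of the one-sided time limits of the reflection. Here both follow from the single inequality \eqref{key}.
\item \emph{Minimality.} In \cite{STVZ} this uses localized measures, narrow convergence, an extension of quasi continuous functions to $\overline{Q_T}$, and Tietze's theorem. Here it suffices to evaluate the measures on one open set.
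\end{itemize}

Several ingredients are borrowed. Removing the noise to get a deterministic obstacle problem, and deducing minimality from the monotonicity of the penalization, are ideas of Nualart and Pardoux \cite{NP}, whose solutions are continuous. The comparison argument in Lemma \ref{pen}, the bound in $\W'$ by integration by parts, the capacity bound for the penalization terms and the choice of the representative of $u$ are as in \cite{STVZ}; we prove them again. Lemma \ref{barrier} is a martingale analogue of Kinnunen's argument for the Hardy--Littlewood maximal function \cite{Kin}. Minty's trick and the exponential time regularization are classical, see \cite{Lions,Landes}; for obstacles that are irregular in time, see \cite{MP,BDS}. The closest argument to our Lemma \ref{energy} is that of Liu \cite{Liu} for deterministic problems. There the regularized function violates the constraint by a small constant, and the error is bounded by this constant times the total mass of the penalization. The mass is controlled by assuming that, near $\partial D$, the obstacle is regular or lies strictly below the boundary values. Our obstacle $-\int_0^\cdot\Phi\,dW$ has neither property, and we replace the small constant by a truncation of $\rho$.

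\subsection{Notation and assumptions}\label{ass}
Let $D\subset\R^d$ be a bounded Lipschitz domain, $T>0$, $Q_t:=(0,t)\times D$, $2\le p<\infty$ and $p':=p/(p-1)$. We write $r^\pm:=\max(\pm r,0)$ and
\[
H:=L^2(D),\quad V:=W_0^{1,p}(D),\quad \V:=L^p(0,T;V),\quad
\W:=\{v\in\V \mid \partial_tv\in\V'\},
\]
with $\|v\|_V:=\|\nabla v\|_{L^p(D)}$ and $\|v\|_\W:=\|v\|_\V+\|\partial_tv\|_{\V'}$. The scalar product of $H$ is $(\cdot,\cdot)$, duality pairings are $\langle\cdot,\cdot\rangle$, and $\Dd(O):=\Cc_c^\infty(O)$. Lebesgue measure is usually omitted from integrals.

The function $f:\R\to\R$ has Lipschitz constant $L_f$, and $f(0)=0$. The flux $a:D\times\R\times\R^d\to\R^d$ is a Carath\'eodory function. For some $\kappa\in L^1(D)$, $0\le g,h\in L^{p'}(D)$, $C_1>0$ and $C_2,C_3,C_4\ge0$, it satisfies, for a.e.\ $x$ and all values of the other variables,
\begin{itemize}
\item[(A1)] $(a(x,\lambda,\xi)-a(x,\lambda,\zeta))\cdot(\xi-\zeta)\ge0$;
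\item[(A2)] $a(x,\lambda,\xi)\cdot\xi\ge\kappa(x)+C_1|\xi|^p$ \ and \ $|a(x,\lambda,\xi)|\le C_2|\xi|^{p-1}+C_3|\lambda|^{p-1}+g(x)$;
\item[(A3)] $|a(x,\lambda_1,\xi)-a(x,\lambda_2,\xi)|\le(C_4|\xi|^{p-1}+h(x))|\lambda_1-\lambda_2|$.
\end{itemize}
These are the hypotheses of \cite{STVZ}, except that (A1) is strict there. We drop $x$ from the notation and set
\[
A:V\to V',\qquad Av:=-\diver a(v,\nabla v)+f(v).
\]
The letter $C$ denotes constants that depend only on $D,T,p,a,f$. Since $p\ge2$, (A2) and the inequalities of Poincar\'e and Young give, for $v,\psi\in V$,
\begin{gather}
\|a(v,\nabla v)\|_{L^{p'}(D)}+\|Av\|_{V'}\le C(1+\|v\|_V^{p-1}),\label{growth}\\
\langle Av,v-\psi\rangle\ge\tfrac{C_1}{2}\|v\|_V^p-C\big(1+\|\psi\|_V^p+\|v-\psi\|_H^2\big).\label{coerc}
\end{gather}
By (A2), the Nemytskii operator
\begin{equation}\label{nem}
L^p(Q_T)\times L^p(Q_T)^d\ni(v,G)\mapsto a(v,G)\in L^{p'}(Q_T)^d\quad\text{is continuous,}
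\end{equation}
and hence so is $A:\V\to\V'$.

Let $(\Omega,\F,(\F_t)_{t\ge0},\PP)$ have a complete, right-continuous filtration, and let $W$ be an $(\F_t)$-Wiener process on $H$, cylindrical or with trace class covariance. Fix an integer $k>\max(\frac d2,\frac{2+d}2-\frac dp)$, so that
\[
K:=H^k(D)\cap H_0^1(D)\hookrightarrow\Cc(\overline D)\cap V .
\]
The integrand $\Phi\in L^p(\Omega\times(0,T);HS(H;K))$ is progressively measurable, where $HS$ stands for Hilbert--Schmidt operators. All we use about
\[
M(t):=\int_0^t\Phi\,dW
\]
is that it is a continuous $K$-valued martingale with $M(0)=0$ and $\E\sup_{t\le T}\|M(t)\|_K^p<\infty$, see \cite[Chapter 4]{DZ}. In particular, its paths lie in $\Cc(\overline{Q_T})\cap\Cc([0,T];V)$.

\subsection{Outline}
Section \ref{s2} contains the notion of solution and the theorem. The penalized problem is solved and estimated in Section \ref{s3}, and the limit equation is derived in Section \ref{s4}. Section \ref{s5} proves minimality and completes the proof. The Appendix states the general results that we quote. None of them concerns a reflected equation, and no result of \cite{STVZ} is used.

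\section{Main result}\label{s2}
\subsection{Measure-theoretic preliminaries}
A non-negative distribution on $Q_T$ is a non-negative Radon measure, possibly of infinite mass. An element of $\W'$ is called a Radon measure if its restriction to $\Dd(Q_T)$ is one. If non-negative Radon measures $\mu_n$ converge to $\mu$ as distributions, then
\begin{equation}\label{lsc}
\mu(O)\le\liminf_{n\to\infty}\mu_n(O)\qquad\text{for every open }O\subset Q_T,
\end{equation}
because $\mu(O)=\sup\{\int\varphi\,d\mu\mid\varphi\in\Dd(O),\ 0\le\varphi\le1\}$. The parabolic capacity $\capa$ and the terms \emph{quasi everywhere} (q.e.) and \emph{quasi continuous} are recalled in the Appendix.

\subsection{Definitions and statement of the theorem}
\begin{definition}
A family $\eta=(\eta_\omega)_{\omega\in\Omega}$ of Radon measures on $Q_T$ is weak-$\ast$ adapted if $\int_{(0,t]\times D}\varphi\,d\eta$ is $\F_t$-measurable whenever $0<t<T$ and $\varphi\in\Cc_c(Q_T)$.
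\end{definition}

\begin{definition}[{\cite[Definition 2.4]{STVZ}}]\label{sol}
A solution of (P) is a pair $(u,\eta)$ with the following properties.
\begin{itemize}
\item[i.)] $u$ belongs to $L^2_w(\Omega;L^\infty(0,T;H))\cap L^p(\Omega;\V)$ and is non-negative a.e.\ in $\Omega\times Q_T$.
\item[ii.)] $u$ has an adapted representative with right-continuous paths in $H$, and $u(0^+)=u_0$.
\item[iii.)] $\eta\in L^{p'}(\Omega;\W')$ is a weak-$\ast$ adapted family of non-negative Radon measures, and almost surely $\partial_t(u-M)+Au=\eta$ in $\W'$.
\item[iv.)] Almost surely, $u$ has a representative $\hat u$, defined and non-negative q.e.\ in $Q_T$, with $\int_{Q_T}\hat u\,d\eta=0$.
\end{itemize}
\end{definition}

The index $w$ refers to weak-$\ast$ measurability. As in \cite{STVZ}, the equation in iii.) means that, with $z:=u-M$,
\begin{equation}\label{weak}
\langle\eta,\varphi\rangle=(z(T),\varphi(T))-(u_0,\varphi(0))
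+\int_0^T\big(\langle Au,\varphi\rangle-\langle\partial_t\varphi,z\rangle\big)
\qquad\text{for all }\varphi\in\W.
\end{equation}

\begin{theorem}\label{main}
Under the assumptions of Section \ref{ass}, problem (P) has a solution $(u,\eta)$ for every non-negative, $\F_0$-measurable $u_0\in L^2(\Omega\times D)$. Moreover, $u\in L^2(\Omega;\Cc([0,T];H))$, and almost surely $\eta$ vanishes on Borel sets of zero capacity.
\end{theorem}

\section{Approximation procedure and estimates}\label{s3}
\subsection{The penalized problem}
For $n\in\N$ and fixed $\omega$ we look for $z_n\in\W$ such that
\begin{equation}\label{Pn}
\partial_tz_n+Au_n=\eta_n\ \text{ in }\V',\quad z_n(0)=u_0,
\qquad\text{where } u_n:=z_n+M,\quad \eta_n:=nu_n^-.
\end{equation}
This is a deterministic problem with data $(u_0,M)$ in $X:=H\times\Cc([0,T];K)$.

\begin{lemma}\label{pen}
For all data in $X$, problem \eqref{Pn} has exactly one solution, and $u_m(t)\le u_n(t)$ a.e.\ in $D$ for $m\le n$ and all $t\in[0,T]$. For the random data of Theorem \ref{main}, $z_n$ is a random variable in $\W$ and $u_n$ is an adapted process in $H$.
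\end{lemma}

\begin{proof}
\emph{Existence.} The operators $B(t)v:=A(v+M(t))-n(v+M(t))^-$ are translates of a Leray--Lions operator, hence pseudomonotone, and $B(t)v$ is continuous in $t$. By \eqref{growth}, and \eqref{coerc} with $\psi=M(t)$, Theorem \ref{lions} applies to them.

\emph{Comparison.} Let $m\le n$, take any solutions with parameters $m$ and $n$, and put $y:=u_m-u_n=z_m-z_n\in\W$. On $\{y>0\}$ we have $\eta_m\le\eta_n$. By (A1) and (A3),
\[
\big(a(u_m,\nabla u_m)-a(u_n,\nabla u_n)\big)\cdot\nabla y\ge-|y|\,b,
\qquad b:=(C_4|\nabla u_n|^{p-1}+h)|\nabla y|\in L^1(Q_T).
\]
Test the difference of the equations with $\theta_\delta(y):=\min(y^+/\delta,1)$. With $\Theta_\delta(r):=\int_0^r\theta_\delta$, Lemma \ref{calc} gives
\[
\int_D\Theta_\delta(y(t))\le L_f\int_{Q_t}y^++\int_{Q_t\cap\{0<y<\delta\}}b .
\]
As $\delta\to0$ this becomes $\int_Dy^+(t)\le L_f\int_{Q_t}y^+$, so $y\le0$ by Gronwall's lemma. The case $m=n$ gives uniqueness, on $[0,T]$ and likewise on every $[0,t]$.

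\emph{Measurability.} Since $A:\V\to\V'$ is continuous, the solution map $S_n:X\to\W$ has a closed graph. It is therefore Borel by Theorem \ref{borel}. Uniqueness on $[0,t]$ shows that $z_n(t)=S_n(u_0,M(\cdot\wedge t))(t)$, which is $\F_t$-measurable.
\end{proof}

\subsection{A barrier for the noise}
\begin{lemma}\label{barrier}
The function $\rho(x):=\max_{0\le t\le T}|M(t,x)|$ belongs to $V$ almost surely, and
\[
\E\|\rho\|_V^p\le(p')^p\,\E\|M(T)\|_V^p .
\]
\end{lemma}

\begin{proof}
For every Borel set $B\subset D$, the process $\int_B\nabla M(t)$ is a martingale. Hence $\nabla M(t)$ is an $\R^d$-valued martingale on the finite measure space $\Omega\times D$, for the filtration $\F_t\otimes\mathcal B(D)$. Let $(t_i)$ be dense in $[0,T]$ and $\Gamma:=\sup_i|\nabla M(t_i)|$. Doob's inequality on $\Omega\times D$ gives
\[
\E\int_D\Gamma^p\le(p')^p\,\E\int_D|\nabla M(T)|^p<\infty .
\]
Since $V$ is a lattice, $\rho_j:=\max_{i\le j}|M(t_i)|$ lies in $V$, and $|\nabla\rho_j|\le\Gamma$ a.e. Almost surely, $(\rho_j)$ is thus bounded in $V$, and it converges to $\rho$ pointwise and boundedly. So $\rho_j\rightharpoonup\rho$ in $V$. It follows that $\rho$ is a random variable in $V$ with $\|\rho\|_V\le\|\Gamma\|_{L^p(D)}$.
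\end{proof}

\subsection{Pathwise estimates and convergence}
By Lemma \ref{barrier},
\[
R:=1+\|u_0\|_H^2+\|M\|_\V^p+\|\rho\|_V^p\in L^1(\Omega).
\]
From here until Section \ref{end} we fix $\omega$ in the set of full measure on which $(u_0,M)\in X$, $u_0\ge0$, $M(0)=0$ and $\rho\in V$. No further null set will be removed.

\begin{lemma}\label{est}
For all $n\in\N$,
\[
\sup_{t\le T}\|u_n(t)\|_H^2+\|u_n\|_\V^p+n\|u_n^-\|_{L^2(Q_T)}^2
+\|Au_n\|_{\V'}^{p'}+\|\eta_n\|_{\W'}^{p'}\le CR .
\]
\end{lemma}

\begin{proof}
Put $\psi:=M+\rho$, so that $0\le\psi\le2\rho$. As $\rho$ does not depend on time, $y:=u_n-\psi=z_n-\rho$ lies in $\W$ and $\partial_ty=\partial_tz_n$. Moreover $\eta_ny\le\eta_nu_n=-n(u_n^-)^2$. Testing \eqref{Pn} with $y$ and using \eqref{coerc}, we get
\[
\frac12\|y(t)\|_H^2+\frac{C_1}2\int_0^t\|u_n\|_V^p+n\int_{Q_t}(u_n^-)^2\le CR+C\int_0^t\|y\|_H^2 .
\]
Gronwall's lemma bounds the first three terms of the claim, and \eqref{growth} then bounds the fourth. For $\varphi\in\W$, integration by parts in \eqref{Pn} yields
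\begin{equation}\label{weakn}
\int_{Q_T}\eta_n\varphi=(z_n(T),\varphi(T))-(u_0,\varphi(0))
+\int_0^T\big(\langle Au_n,\varphi\rangle-\langle\partial_t\varphi,z_n\rangle\big).
\end{equation}
Hence $\|\eta_n\|_{\W'}\le C(R^{1/2}+R^{1/p'}+R^{1/p})\le CR^{1/p'}$, because $R\ge1$ and $p\ge2$.
\end{proof}

The sequence $(u_n)$ is non-decreasing. By Lemma \ref{est} and monotone convergence, it has a limit $u$ with
\begin{equation}\label{conv}
u_n(t)\to u(t)\ \text{in $H$ for every }t,\qquad u_n\to u\ \text{in }L^p(Q_T),\qquad u_n\rightharpoonup u\ \text{in }\V .
\end{equation}
Since $u_n(0)=u_0$ and $u_n^-\to0$ in $L^2(Q_T)$, the limit satisfies
\begin{equation}\label{ubound}
u(0)=u_0,\qquad u\ge0\ \text{a.e.\ in }Q_T,\qquad \sup_{t\le T}\|u(t)\|_H^2+\|u\|_\V^p\le CR .
\end{equation}

\section{Continuity in time and limit equation}\label{s4}
Let $z:=u-M$. We would like to test \eqref{Pn} with $z_n-z$, but $z$ need not lie in $\W$. We therefore average $z$ in time. The average violates the constraint $z\ge-M$ slightly, and the barrier bounds the violation by a function that is small in $\W$.

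\begin{lemma}\label{energy}
We have $u\in\Cc([0,T];H)$ and $\int_{Q_T}a(u_n,\nabla u_n)\cdot\nabla(u_n-u)\to0$.
\end{lemma}

\begin{proof}
Set $I_n(t):=\int_0^t\langle Au_n,u_n-u\rangle$. By (A1), \eqref{nem} and \eqref{conv}, for every $t$,
\begin{equation}\label{liminf}
I_n(t)\ge\int_{Q_t}\Big(a(u_n,\nabla u)\cdot\nabla(u_n-u)+f(u_n)(u_n-u)\Big)\longrightarrow0 .
\end{equation}

\emph{Step 1: the time average.} For $\eps>0$ let
\[
J_\eps v(t):=\frac1\eps\int_0^te^{-(t-s)/\eps}v(s)\,ds .
\]
This is the convolution of $v$, extended by zero, with a non-negative approximate identity. Fix $0\le v_0\in V$ and put $w_\eps(t):=e^{-t/\eps}v_0+J_\eps z(t)$. Then
\[
w_\eps\in\W,\qquad w_\eps(0)=v_0,\qquad\partial_tw_\eps=\frac{z-w_\eps}\eps,\qquad w_\eps\to z\ \text{in $\V$ as }\eps\to0 .
\]

\emph{Step 2: the penalization term.} Since $M\in\Cc(\overline{Q_T})$ and $M(0)=0$, the numbers $\delta_\eps:=\sup_{Q_T}|J_\eps M-M|$ tend to $0$. Also $|J_\eps M|\le\rho$. Thus
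\[
|J_\eps M-M|\le\sigma_\eps:=\min(2\rho,\delta_\eps)\in V,
\qquad\|\sigma_\eps\|_V^p=\int_{\{0<2\rho<\delta_\eps\}}|2\nabla\rho|^p\longrightarrow0 .
\]
From $u\ge0$ and $v_0\ge0$ we get $w_\eps\ge-J_\eps M$, hence $z_n-w_\eps\le u_n+\sigma_\eps$. As $\eta_n\ge0$ and $\eta_nu_n\le0$, Lemma \ref{est} gives
\begin{equation}\label{penterm}
\int_{Q_t}\eta_n(z_n-w_\eps)\le\int_{Q_T}\eta_n\sigma_\eps
\le\|\eta_n\|_{\W'}\,T^{1/p}\|\sigma_\eps\|_V\le CR^{1/p'}\|\sigma_\eps\|_V .
\end{equation}

\emph{Step 3: the energy inequality.} Test \eqref{Pn} with $z_n-w_\eps=(u_n-u)+(z-w_\eps)$:
\begin{align*}
\frac12\|z_n(t)-w_\eps(t)\|_H^2+I_n(t)
={}&\frac12\|u_0-v_0\|_H^2+\int_{Q_t}\eta_n(z_n-w_\eps)\\
&+\int_0^t\langle Au_n,w_\eps-z\rangle-\frac1\eps\int_{Q_t}(z-w_\eps)(z_n-w_\eps).
\end{align*}
As $n\to\infty$, the last integral tends to $\int_{Q_t}(z-w_\eps)^2\ge0$. By \eqref{conv}, \eqref{penterm} and Lemma \ref{est}, we obtain for every $t\in[0,T]$
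\begin{equation}\label{key}
\begin{aligned}
&\frac12\|z(t)-w_\eps(t)\|_H^2+\limsup_{n\to\infty}I_n(t)\\
&\qquad\le\frac12\|u_0-v_0\|_H^2+CR^{1/p'}\big(\|\sigma_\eps\|_V+\|w_\eps-z\|_\V\big).
\end{aligned}
\end{equation}
The right-hand side does not depend on $t$. It becomes arbitrarily small if we first take $v_0$ close to $u_0$ in $H$, which is possible since $u_0\ge0$, and then take $\eps$ small. By \eqref{liminf}, $\liminf_nI_n(t)\ge0$. Hence $z$ is a uniform limit of elements of $\Cc([0,T];H)$, and $I_n(T)\to0$. Since $M\in\Cc([0,T];H)$ and $\int_{Q_T}f(u_n)(u_n-u)\to0$, both claims follow.
\end{proof}

\begin{corollary}\label{limit}
Let $\eta\in\W'$ be defined by \eqref{weak}. Then $\eta_n\rightharpoonup\eta$ in $\W'$. Consequently $\|\eta\|_{\W'}^{p'}\le CR$, and $\eta$ is a non-negative Radon measure.
\end{corollary}

\begin{proof}
We use Minty's trick. The sequence $a(u_n,\nabla u_n)$ is bounded in $L^{p'}(Q_T)^d$; let $\Psi$ be the weak limit of a subsequence. For $G\in L^p(Q_T)^d$ and $s>0$, (A1) gives
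\[
0\le\int_{Q_T}\big(a(u_n,\nabla u_n)-a(u_n,\nabla u-sG)\big)\cdot\big(\nabla(u_n-u)+sG\big).
\]
By Lemma \ref{energy}, \eqref{nem} and \eqref{conv}, the right-hand side tends to $s\int_{Q_T}(\Psi-a(u,\nabla u-sG))\cdot G$ along the subsequence. Dividing by $s$ and letting $s\to0$, we find $\int_{Q_T}(\Psi-a(u,\nabla u))\cdot G\ge0$ for all $G$, that is, $\Psi=a(u,\nabla u)$. So the whole sequence $Au_n$ converges weakly to $Au$ in $\V'$, and the right-hand side of \eqref{weakn} converges to that of \eqref{weak}. The remaining claims follow from Lemma \ref{est} and $\eta_n\ge0$.
\end{proof}

\section{Properties of the pair $(u,\eta)$}\label{s5}
\subsection{Minimality of the reflection}
Let $\tilde z_n$ be a quasi continuous Borel representative of $z_n\in\W$ (Lemma \ref{qc}). As $M$ is continuous, $\tilde u_n:=\tilde z_n+M$ is a quasi continuous representative of $u_n$. Define
\[
\hat u:=\sup_n\tilde u_n^+ .
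\]
This non-negative Borel function equals $u^+=u$ a.e., and up to a set of zero capacity it does not depend on the choice of the $\tilde z_n$. It is the representative used in \cite{STVZ}.

\begin{proposition}\label{min}
The measure $\eta$ vanishes on Borel sets of zero capacity, and $\hat u=0$ $\eta$-a.e. In particular, $\int_{Q_T}\hat u\,d\eta=0$.
\end{proposition}

\begin{proof}
We regard $\eta_n$ as a measure and put $N:=1+\sup_n\|\eta_n\|_{\W'}<\infty$. If $U\subset Q_T$ is open and $v\in\W$ satisfies $v\ge\mathbf 1_U$ a.e., then $\eta_n(U)\le\int_{Q_T}\eta_nv\le N\|v\|_\W$. Therefore
\begin{equation}\label{cap}
\eta_n(U)\le N\capa(U).
\end{equation}
By \eqref{lsc} the same bound holds for $\eta$, and the first claim follows.

Fix $m\in\N$ and $\eps>0$. Choose an open set $U$ with $\capa(U)\le\eps$ such that the restriction of $\tilde u_m$ to $Q_T\setminus U$ is continuous. Then
\[
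O:=U\cup\{\tilde u_m>0\}
\]
is open, since its complement is closed in the relatively closed set $Q_T\setminus U$. For $n\ge m$ we have $u_n\ge u_m$ a.e., so $\eta_n=nu_n^-$ vanishes a.e.\ on $\{\tilde u_m>0\}$. By \eqref{lsc} and \eqref{cap},
\[
\eta(\{\tilde u_m>0\})\le\eta(O)\le\liminf_{n\to\infty}\eta_n(O)=\liminf_{n\to\infty}\eta_n(U)\le N\eps .
\]
As $\eps$ and $m$ are arbitrary, $\{\hat u>0\}=\bigcup_m\{\tilde u_m>0\}$ is $\eta$-null.
\end{proof}

The set $\{\hat u=\infty\}$ is null both for Lebesgue measure and for $\eta$. If a real-valued representative is wanted, $\hat u$ may be set to zero there.

\subsection{Measurability and conclusion}\label{end}
\begin{proof}[Proof of Theorem \ref{main}]
We now let $\omega$ vary, and put $(u,\eta):=(0,0)$ on the excluded null set. The limits in \eqref{conv} and Corollary \ref{limit} are taken along the whole sequence. Since $\V$ and $\W'$ are separable and reflexive, Lemma \ref{pen} and Pettis' theorem show that $u$ and $\eta$ are random variables in $\V$ and $\W'$, and that $u$ is adapted. Its paths are continuous in $H$ by Lemma \ref{energy}. As $\E R<\infty$, \eqref{ubound} and Corollary \ref{limit} give
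\[
u\in L^2(\Omega;\Cc([0,T];H))\cap L^p(\Omega;\V),\qquad\eta\in L^{p'}(\Omega;\W'),
\]
together with $u\ge0$, $u(0)=u_0$, $\eta\ge0$ and equation \eqref{weak}. Property iv.) is Proposition \ref{min}.

It remains to see that $\eta$ is weak-$\ast$ adapted. For $\varphi\in\Dd(Q_s)$, the variable $\int\varphi\,d\eta=\lim_n\int_{Q_s}nu_n^-\varphi$ is $\F_s$-measurable. By mollification the same holds for $\varphi\in\Cc_c(Q_s)$. Now let $\varphi\in\Cc_c(Q_T)$ and $t\in(0,T)$. Choose continuous functions $0\le\chi_j\le1$ of time that equal $1$ up to $t$ and vanish after $t+1/j$. By dominated convergence,
\[
\int_{(0,t]\times D}\varphi\,d\eta=\lim_{j\to\infty}\int_{Q_T}\chi_j\varphi\,d\eta ,
\]
and this limit is measurable with respect to $\bigcap_{s>t}\F_s=\F_t$.
\end{proof}

\section{Appendix: Evolution equations and parabolic capacity}
We state here the general results quoted above.

\begin{lemma}[see {\cite[Chapter 7]{Rou}} and {\cite[Section 2]{DPP}}]\label{calc}
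The space $\W$ is a separable reflexive Banach space, continuously embedded in $\Cc([0,T];H)$. For $v,w\in\W$ and $t\in[0,T]$,
\[
\int_0^t\big(\langle\partial_tv,w\rangle+\langle\partial_tw,v\rangle\big)=(v(t),w(t))-(v(0),w(0)).
\]
If $\theta:\R\to\R$ is Lipschitz and piecewise $\Cc^1$ with $\theta(0)=0$, and $\Theta(r):=\int_0^r\theta$, then
\[
\int_0^t\langle\partial_tv,\theta(v)\rangle=\int_D\Theta(v(t))-\int_D\Theta(v(0)).
\]
\end{lemma}

Both formulas extend from smooth functions by the density of $\Cc_c^\infty([0,T]\times D)$ in $\W$ \cite[Theorem 2.11]{DPP}.

An operator $B:V\to V'$ is \emph{pseudomonotone} if $v_j\rightharpoonup v$ and $\limsup_j\langle Bv_j,v_j-v\rangle\le0$ imply $\langle Bv,v-w\rangle\le\liminf_j\langle Bv_j,v_j-w\rangle$ for all $w\in V$. Under (A1) and (A2), the Leray--Lions operator $v\mapsto-\diver a(v,\nabla v)+F(v)$ is pseudomonotone for every Lipschitz function $F:\R\to\R$, see \cite[Section 2.4]{Rou}. The next theorem goes back to Lions \cite{Lions}.

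\begin{theorem}[see {\cite[Sections 3 and 4]{KR}}]\label{lions}
Let $B(t):V\to V'$, $t\in[0,T]$, be pseudomonotone, with $t\mapsto B(t)v$ measurable for each $v\in V$. Suppose that there are $c,c'>0$ such that, for all $t$ and $v$,
\[
\|B(t)v\|_{V'}\le c'(1+\|v\|_V^{p-1}),\qquad
\langle B(t)v,v\rangle\ge c\|v\|_V^p-c'(1+\|v\|_H^2).
\]
Then for each $y_0\in H$ there is $y\in\W$ with $\partial_ty+B(\cdot)y=0$ in $\V'$ and $y(0)=y_0$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 14.12]{Kec}}]\label{borel}
A map between Polish spaces whose graph is a Borel set is Borel measurable.
\end{theorem}

\begin{definition}[see \cite{Pierre} and {\cite[Section 2]{DPP}}]
The capacity of an open set $U\subset Q_T$ is
\[
\capa(U):=\inf\{\|v\|_\W\mid v\in\W,\ v\ge\mathbf 1_U\text{ a.e.\ in }Q_T\}\in[0,\infty].
\]
The capacity of a Borel set is the infimum of the capacities of the open sets containing it. \emph{Quasi everywhere} means outside a set of zero capacity. A function on $Q_T$ is \emph{quasi continuous} if there are open sets $U$ of arbitrarily small capacity such that its restriction to $Q_T\setminus U$ is continuous.
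\end{definition}

\begin{lemma}[{\cite[Lemma 2.20]{DPP}}]\label{qc}
Every $v\in\W$ agrees a.e.\ with a quasi continuous function $\tilde v$, and $\tilde v$ is determined quasi everywhere.
\end{lemma}

One can take $\tilde v$ Borel measurable: choose open sets $U_j$ as in the definition with $\capa(U_j)\to0$, and set $\tilde v:=0$ on $\bigcap_jU_j$, which has zero capacity and zero Lebesgue measure.

\end{document}
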